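# Optimal Predictive Regret Matching and Blackwell Approachability

Claude

*Autonomous unpublished manuscript*

## Abstract

Predictive regret matching (PRM) and PRM⁺ are parameter-free regret minimizers for the simplex that use a forecast $m^t$ of the next loss $\ell^t$. We determine the best dimension-free guarantee of this kind. Changing only the scalar that these algorithms add before thresholding, we obtain regret at most $\frac\pi2(\sum_t\|\ell^t-m^t\|_2^2)^{1/2}$. With $n$ actions, no algorithm can replace $\frac\pi2$ by a number below $\frac\pi2\sqrt{1-1/n}$, while PRM and PRM⁺ need at least $\sqrt{n-1}$. The matching bounds come from an exact characterization: on every compact convex domain, predictive follow-the-regularized-leader attains every constant that any algorithm attains. We then prove a predictive form of Blackwell's theorem for every closed approachable set, convex or not, with the optimal constant 1.

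## 1 Introduction

Large imperfect-information games are commonly solved by placing a simplex regret minimizer at every decision point (Zinkevich et al. 2007). The usual choices, *regret matching* (RM; Hart and Mas-Colell 2000) and RM⁺ (Tammelin 2014), need no step size, horizon, or bound on the losses. Farina, Kroer, and Sandholm (2021) derived them from *follow-the-regularized-leader* (FTRL) and *online mirror descent* through Blackwell approachability. This led to the predictive algorithms PRM and PRM⁺, whose regret is bounded in their Theorem 3 by

$$\sqrt2\,\Big(\sum_{t=1}^T\big\|\big(\langle\ell^t,x^t\rangle-\langle m^t,x^{t-1}\rangle\big)\mathbf 1-(\ell^t-m^t)\big\|_2^2\Big)^{1/2}.\tag{1}$$

The multiple of $\mathbf 1$ has two costs. The bound need not vanish when the forecasts are exact, and it can exceed the forecast error by a factor of order $\sqrt n$.

Flaspohler et al. (2021) gave $p$-norm versions of such bounds. Zhang, Anagnostides, and Sandholm (2025) removed the first cost. Their algorithms IR-PRM and IR-PRM⁺ satisfy (1) with $x^t$ in place of $x^{t-1}$ and $1$ in place of $\sqrt2$, minus a stability term. The second cost remains.

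Outside the RM family, and without predictions, adaptive gradient descent has regret $2(\sum_t\|\ell^t\|_2^2)^{1/2}$ on the simplex (Streeter and McMahan 2010). Grand-Clément, Kwon, and Orabona (2026) obtained the constant $2\rho$ on a domain of radius $\rho$, and showed that the factor 2 cannot be improved in general. On the simplex this gives $2\sqrt{1-1/n}$, the best constant that we know of.

We prove the following.

- **The optimal dimension-free constant is $\pi/2$.** Two variants of regret matching have regret at most $\frac\pi2(\sum_t\|\ell^t-m^t\|_2^2)^{1/2}$, and no algorithm beats $\frac\pi2\sqrt{1-1/n}$ (Theorem 3). This improves on $2\sqrt{1-1/n}$ for every $n\ge3$. It improves on PRM, PRM⁺, IR-PRM and IR-PRM⁺ by a factor of order $\sqrt n$ in the worst case (Proposition 1).
- **Predictive FTRL is exactly optimal on every domain and in every norm** (Theorem 1).
- **Every closed approachable set can be approached at the speed of the prediction error** (Theorem 4). The Euclidean distance to the target is at most $\frac1T(\sum_t\epsilon_t^2)^{1/2}$, where $\epsilon_t$ is the error at time $t$. The constant 1 is optimal.

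## 2 Online Linear Optimization with Predictions

Let $\mathcal D\subseteq\mathbb R^n$ be nonempty, compact and convex, and let $\|\cdot\|$ be a norm with dual $\|\cdot\|_*$. At time $t$, an algorithm receives $m^t\in\mathbb R^n$, outputs $x^t\in\mathcal D$, and observes $\ell^t\in\mathbb R^n$. It knows neither the horizon nor any bound on these vectors. Put

$$R^T(\hat x)=\sum_{t=1}^T\langle\ell^t,x^t-\hat x\rangle,\qquad \sigma_T=\Big(\sum_{t=1}^T\|\ell^t-m^t\|_*^2\Big)^{1/2},\qquad \sigma_0=0 .$$

The algorithm *has constant $C$* if $R^T(\hat x)\le C\sigma_T$ for all $T$, all $\hat x\in\mathcal D$, and all input sequences. Let $C(\mathcal D)$ be the infimum of the attainable constants. We consider deterministic algorithms, since a randomized one can be replaced by its mean.

Given a regularizer $\psi$, *self-tuned predictive FTRL* plays

$$x^t\in\arg\min_{x\in\mathcal D}\ \Big\{\Big\langle m^t+\sum_{s<t}\ell^s,\ x\Big\rangle+\sigma_{t-1}\psi(x)\Big\}.\tag{2}$$

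This combines the predictive update of Rakhlin and Sridharan (2013) with the scale-free step size of Orabona and Pál (2018). We write $[\cdot]^+$ for the positive part.

## 3 From Regret Minimizers to Regularizers

FTRL is usually analyzed through strong convexity. The following condition captures its constant exactly.

**Definition 1.** A lower semicontinuous convex function $\psi:\mathcal D\to\mathbb R_{\ge0}$ is *admissible* if, whenever an affine function $\tau\le\psi$ on $\mathcal D$ satisfies $\tau(x)=\psi(x)$ at some $x\in\mathcal D$,

$$\psi(x')^2\ \ge\ \|x'-x\|^2+\big([\tau(x')]^+\big)^2\qquad\text{for all }x'\in\mathcal D.\tag{3}$$

For differentiable $\psi$ it is enough to test the tangent at $x$, which dominates every other such $\tau$ on $\mathcal D$.

**Theorem 1 (FTRL is exactly optimal).**

1. If $\psi$ is admissible, then (2) guarantees $R^T(\hat x)\le\psi(\hat x)\sigma_T$.
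2. If some algorithm has constant $C$, even only on inputs with $m^t\equiv0$, then there is an admissible $\psi\le C$.

Hence $C(\mathcal D)=\inf_\psi\sup_{\mathcal D}\psi$, the infimum being over admissible $\psi$. The optimal constant is the same with and without predictions.

The proofs for this section are in Appendix A. Universality results with logarithmic or constant losses are due to Srebro, Sridharan, and Tewari (2011) and to Gatmiry, Schneider, and Jegelka (2025). Extracting a special function from an assumed inequality is Burkholder's method; see Foster, Rakhlin, and Sridharan (2018) for its use in online learning.

**Theorem 2.** Let $\rho=\min_{x\in\mathcal D}\max_{x'\in\mathcal D}\|x'-x\|$. Then

$$C(\mathcal D)\ge\max\{\tfrac\pi2\rho,\ \operatorname{diam}\mathcal D\}.$$

In the Euclidean norm, $C(\mathcal D)\le2\rho$.

The upper bound is the predictive form of the result of Grand-Clément, Kwon, and Orabona (2026); its martingale counterpart is due to Osękowski (2005). The new part is the bound $\frac\pi2\rho$.

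To see where $\pi/2$ comes from, let the adversary favor a distant point through many tiny losses, which add almost nothing to $\sigma_T$. The algorithm cannot follow too quickly, because one large loss in the opposite direction would then break its guarantee. The fastest safe pursuit traces a quarter of a circle.

## 4 Sine Regret Matching and Sine Regret Matching⁺

In this section the norm is Euclidean. Solving the pursuit problem with equality suggests the regularizer

$$\psi(x)=\sqrt{1-\|x\|_2^2}+\|x\|_2\arcsin\|x\|_2\ \in\ [1,\tfrac\pi2].\tag{4}$$

**Lemma 1.** Suppose that $\|x\|_2\le1$ and $\langle x,x'\rangle\ge0$ for all $x,x'\in\mathcal D$. Then (4) is admissible and 1-strongly convex, and its tangents are nonnegative on $\mathcal D$.

The lemma covers the simplex $\Delta^n$ and, after rescaling, every sequence-form polytope. On the simplex, the minimization in (2) is a regret-matching step.

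**Lemma 2.** For $r\in\mathbb R^n$ and $\sigma>0$ there is a unique vector $\theta=\mathrm{Shift}(r,\sigma)$ of the form $[r+\gamma\mathbf 1]^+$ such that

$$0<\|\theta\|_2\le\frac\pi2\sigma,\qquad\frac{\|\theta\|_2}{\|\theta\|_1}=\sin\frac{\|\theta\|_2}{\sigma}.$$

The point $x=\theta/\|\theta\|_1$ minimizes $\sigma\psi-\langle r,\cdot\rangle$ over $\Delta^n$, and $\theta=\sigma\nabla\psi(x)$.

The scalar $\gamma$ can be found by bisection. Set $\mathrm{Shift}(r,0)=0$. Multiples of $\mathbf 1$ do not affect regret on the simplex, so for these algorithms we compute $\sigma_t$ from the smaller quantity $\|e\|_\circ=\min_c\|e-c\mathbf 1\|_2$.

> **Algorithm 1: Sine regret matching (SRM) and SRM⁺.** Start with $r^0=0$ and $\sigma_0=0$.
>
> **NextStrategy**$(m^t)$
> - If $\sigma_{t-1}=0$, return a minimizer of $\langle m^t-r^{t-1},\cdot\rangle$ over $\Delta^n$.
> - Otherwise let $\theta^t=\mathrm{Shift}(r^{t-1}-m^t,\sigma_{t-1})$ and return $x^t=\theta^t/\|\theta^t\|_1$.
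>
> **ObserveLoss**$(\ell^t)$
> - Set $\sigma_t=(\sigma_{t-1}^2+\|\ell^t-m^t\|_\circ^2)^{1/2}$.
> - SRM sets $r^t=r^{t-1}-\ell^t$.
> - SRM⁺ sets $r^t=\mathrm{Shift}(r^{t-1}-\ell^t,\sigma_t)$.

**Theorem 3 (Optimal predictive regret matching).** At all times $T$ and for all $\hat x\in\Delta^n$, SRM and SRM⁺ satisfy

$$R^T(\hat x)\le\frac\pi2\Big(\sum_{t=1}^T\|\ell^t-m^t\|_\circ^2\Big)^{1/2}.$$

Moreover $\frac\pi2\sqrt{1-1/n}\le C(\Delta^n)\le\frac\pi2$, so $\pi/2$ is the smallest constant valid for all $n$.

For SRM⁺, let $z^t=r^t/\|r^t\|_1$ when $\sigma_t>0$. Then for all $0\le s<T$,

$$\sum_{t=s+1}^T\langle\ell^t,x^t-\hat x\rangle\le\frac\pi2\sigma_T-\frac12\sum_{t=s+1}^T\sigma_{t-1}\|x^t-z^{t-1}\|_2^2,\tag{5}$$

where terms with $\sigma_{t-1}=0$ are zero.

The proofs for this section are in Appendix B. Summing (5) over suffixes bounds the weighted regret by $\frac\pi2w_T\sigma_T$ for any nonnegative nondecreasing weights $w_t$. So SRM⁺ supports linear and quadratic averaging.

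Each term $\|\ell^t-m^t\|_\circ$ is at most the corresponding term of (1). Since $\pi/2>\sqrt2$, the two bounds are not ordered on every input. By the lower bound, this is unavoidable: for $n\ge6$, no algorithm satisfies (1) with the multiple of $\mathbf 1$ deleted. In the worst case the gain is of order $\sqrt n$.

**Proposition 1.** RM and RM⁺ have no constant smaller than $\sqrt{n-1}$. The same therefore holds for PRM, PRM⁺, IR-PRM and IR-PRM⁺, which reduce to them when $m^t\equiv0$.

## 5 Predictive Blackwell Approachability for Arbitrary Target Sets

Let $\mathcal X,\mathcal Y$ be compact convex sets in finite-dimensional spaces, and let $u:\mathcal X\times\mathcal Y\to\mathbb R^d$ be biaffine. A closed set $S$ is *approachable* (Blackwell 1956) if Player 1 has a deterministic strategy under which the average payoff $\bar u_T$ satisfies $\operatorname{dist}(\bar u_T,S)\to0$, uniformly over the moves of Player 2. The set need not be convex; see Spinat (2002).

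For convex $S$ and predicted payoff vectors $v^t$, Farina, Kroer, and Sandholm (2021) prove

$$\operatorname{dist}(\bar u_T,S)\le\frac1{\sqrt T}\Big(1+\frac2T\sum_t\|u(x^t,y^t)-v^t\|_2^2\Big).$$

This stays at $T^{-1/2}$ even for exact predictions. Their argument for (1) removes that term when $S$ is a convex cone, and Kwon (2026) develops a broad class of parameter-free algorithms for cones. These arguments run a learner on the polar cone and have no counterpart for non-convex sets.

We allow the prediction at time $t$ to be a map $v^t:\mathcal X\to\mathbb R^d$, such as $u(\cdot,\hat y^t)$ for a forecast $\hat y^t$ of the opponent's move. Distances are measured in a *$\kappa$-smooth* norm. This means that $\Phi=\|\cdot\|^2$ is differentiable and

$$\Phi(a+b)\le\Phi(a)+\langle\nabla\Phi(a),b\rangle+\kappa^2\|b\|^2 .$$

The Euclidean norm has $\kappa=1$, and $\ell_p$ with $2\le p<\infty$ has $\kappa=\sqrt{p-1}$.

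**Theorem 4 (Predictive Blackwell theorem).** Let $S$ be closed and approachable. In each case below, Player 1 has a deterministic strategy such that, at all times $T$,

$$\operatorname{dist}(\bar u_T,S)\le\frac\kappa T\Big(\sum_{t=1}^T\epsilon_t^2\Big)^{1/2}.$$

- (a) The predictions are vectors, and $\epsilon_t=\|u(x^t,y^t)-v^t\|$.
- (b) The predictions are arbitrary maps, and $\epsilon_t=\sup_{x\in\mathcal X}\|u(x,y^t)-v^t(x)\|$.
- (c) $S$ is convex, the predictions are continuous maps, and $\epsilon_t=\|u(x^t,y^t)-v^t(x^t)\|$.

The proofs for this section are in Appendix C. Part (c), applied to the regret game with bounded losses and $v^t=u(\cdot,m^t)$, gives the leading term of the bound of Zhang, Anagnostides, and Sandholm (2025). We know of no earlier predictive guarantee for non-convex targets.

The idea is to run an approaching strategy in a private copy of the game, on a faster clock, and to keep the real payoffs close to the private ones. This is the *control with a guide* of Krasovskii and Subbotin (1988), and it is related to the response-based approach of Bernstein and Shimkin (2015). The new step is to choose the private opponent's moves so that only the prediction error separates the two games.

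The strongest conceivable statement would be (c) without convexity. It is false, and the constant cannot be improved either.

**Proposition 2.** In the Euclidean norm:

1. In none of (a), (b), (c) can the factor $\kappa=1$ be replaced by a smaller absolute constant, for any $T$.
2. There are a closed approachable set and continuous predictions for which the bound in (c) fails with every constant.

## 6 Conclusions and Future Research

We found the optimal dimension-free constant for predictive regret on the simplex, and attained it with a regret-matching update. We also extended predictive approachability, with its optimal constant, to all approachable sets.

Several questions remain. Theorem 2 gives $C(\Delta^2)=\sqrt2$. For each fixed $n\ge3$ we have the exact variational formula of Theorem 1, but we evaluate it only up to the factor $\sqrt{1-1/n}$. The strategies for Theorem 4(a) and (c) come from existence arguments, and we do not know their complexity. Finally, we have not tested SRM⁺ experimentally.

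## References

- Bernstein, A.; Shimkin, N. 2015. Response-based approachability with applications to generalized no-regret problems. *JMLR* 16.
- Blackwell, D. 1956. An analog of the minimax theorem for vector payoffs. *Pacific J. Math.* 6.
- Farina, G.; Kroer, C.; Sandholm, T. 2021. Faster game solving via predictive Blackwell approachability: connecting regret matching and mirror descent. *AAAI*. arXiv:2007.14358.
- Flaspohler, G.; et al. 2021. Online learning with optimism and delay. *ICML*.
- Foster, D. J.; Rakhlin, A.; Sridharan, K. 2018. Online learning: sufficient statistics and the Burkholder method. *COLT*.
- Gatmiry, K.; Schneider, J.; Jegelka, S. 2025. Computing optimal regularizers for online linear optimization. *COLT*.
- Grand-Clément, J.; Kwon, J.; Orabona, F. 2026. Conic-lifting for learning-rate-free convex optimization. arXiv:2610.39531.
- Hart, S.; Mas-Colell, A. 2000. A simple adaptive procedure leading to correlated equilibrium. *Econometrica* 68.
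- Krasovskii, N. N.; Subbotin, A. I. 1988. *Game-Theoretical Control Problems*. Springer.
- Kwon, J. 2026. A general class of adaptive algorithms for approachability, regret and optimization. arXiv:2612.35471.
- Orabona, F.; Pál, D. 2018. Scale-free online learning. *Theoret. Comput. Sci.* 716.
- Osękowski, A. 2005. Two inequalities for the first moments of a martingale, its square function and its maximal function. *Bull. Polish Acad. Sci. Math.* 53.
- Rakhlin, A.; Sridharan, K. 2013. Online learning with predictable sequences. *COLT*.
- Spinat, X. 2002. A necessary and sufficient condition for approachability. *Math. Oper. Res.* 27.
- Srebro, N.; Sridharan, K.; Tewari, A. 2011. On the universality of online mirror descent. *NIPS*.
- Streeter, M.; McMahan, H. B. 2010. Less regret via online conditioning. arXiv:1002.4862.
- Tammelin, O. 2014. Solving large imperfect information games using CFR+. arXiv:1407.5042.
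- Zhang, B. H.; Anagnostides, I.; Sandholm, T. 2025. Scale-invariant regret matching and online learning with optimal convergence. arXiv:2510.04407.
- Zinkevich, M.; Johanson, M.; Bowling, M.; Piccione, C. 2007. Regret minimization in games with incomplete information. *NIPS*.

## Appendix A: Analysis of Self-Tuned Predictive FTRL

An admissible $\psi$ has a touching affine minorant at every point $x$ of the relative interior of $\mathcal D$. By (3) and continuity in $x$,

$$\psi(x')\ge\|x'-x\|\qquad\text{for all }x,x'\in\mathcal D.\tag{6}$$

**Lemma 3.** Let $\psi$ be admissible, let $\sigma\ge0$, and let $x$ minimize $\langle L,\cdot\rangle+\sigma\psi$ over $\mathcal D$. For all $e\in\mathbb R^n$ and $x'\in\mathcal D$,

$$\langle L+e,x'\rangle+\sqrt{\sigma^2+\|e\|_*^2}\;\psi(x')\ \ge\ \langle L+e,x\rangle+\sigma\psi(x).$$

*Proof.* If $\sigma=0$, use $\langle L,x'\rangle\ge\langle L,x\rangle$ and (6). If $\sigma>0$, then $\tau=\psi(x)-\langle L,\cdot-x\rangle/\sigma$ is an affine minorant of $\psi$ that touches at $x$. By (3) and Cauchy–Schwarz in $\mathbb R^2$,

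$$\sqrt{\sigma^2+\|e\|_*^2}\;\psi(x')\ge\sigma\tau(x')+\|e\|_*\|x'-x\|\ge\sigma\psi(x)-\langle L+e,x'-x\rangle.\qquad\square$$

**Proof of Theorem 1, part 1.** Let $L^t=\sum_{s\le t}\ell^s$ and $M_t=\min_{\mathcal D}\{\langle L^t,\cdot\rangle+\sigma_t\psi\}$, so that $M_0=0$. Lemma 3 with $L=L^{t-1}+m^t$ and $e=\ell^t-m^t$ gives

$$M_t\ge\langle L^t,x^t\rangle+\sigma_{t-1}\psi(x^t)\ge M_{t-1}+\langle\ell^t,x^t\rangle .$$

Therefore $\sum_t\langle\ell^t,x^t\rangle\le M_T\le\langle L^T,\hat x\rangle+\sigma_T\psi(\hat x)$. $\square$

**Proof of Theorem 1, part 2.** Run the algorithm with zero predictions. Consider any finite loss sequence $h$ whose root sum of squares $\sigma_h$ is positive. Let $\tau_h(x)$ be the regret against $x$ divided by $\sigma_h$, and let $p_h$ be the algorithm's next output. Each $\tau_h$ is affine, so $\psi=\sup_h\tau_h$ is convex, lower semicontinuous, and at most $C$.

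Appending a loss $e$ to $h$ shows that, for every $x'\in\mathcal D$,

$$\sigma_h\tau_h(x')+\langle e,p_h-x'\rangle\le\psi(x')\sqrt{\sigma_h^2+\|e\|_*^2}.$$

Divide by the square root and take the supremum over $e$. We find that the pair $(\tau,p)=(\tau_h,p_h)$ satisfies

$$\psi(x')\ge\sqrt{\|x'-p\|^2+([\tau(x')]^+)^2}\qquad\text{for all }x'\in\mathcal D.\tag{7}$$

In particular $\psi\ge0$. The right side is convex in $(\tau,p)$, so convex combinations of these pairs satisfy (7) as well.

Let $\tau^*\le\psi$ be affine with $\tau^*(x)=\psi(x)$. We have $\inf_{\mathcal D}\sup_h(\tau_h-\tau^*)\ge0$, and $\mathcal D$ is compact and convex. By the minimax theorem, for each $\delta>0$ some convex combination of the $\tau_h$ is at least $\tau^*-\delta$ on $\mathcal D$. Hence $(\tau^*-\delta,p_\delta)$ satisfies (7) for some $p_\delta\in\mathcal D$.

Let $\delta\to0$ along a sequence with $p_\delta\to p$. Then $(\tau^*,p)$ satisfies (7). Taking $x'=x$ forces $p=x$, which gives (3). $\square$

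**Proof of Theorem 2.** We may assume $\rho>0$. Let $\psi$ be admissible. By (6), $\sup\psi\ge\operatorname{diam}\mathcal D$.

Let $x_0$ minimize $\psi$, with value $a$; by (6), $a>0$. Choose $\hat x\in\mathcal D$ with $\|\hat x-x_0\|\ge\rho$. Choose $\omega$ with $\|\omega\|_*=1$ and $\langle\omega,\hat x-x_0\rangle=\|\hat x-x_0\|$. Define

$$f(\xi)=\min_{x\in\mathcal D}\{\psi(x)-\xi\langle\omega,x-x_0\rangle\}.$$

This function is concave and Lipschitz, and $f\le f(0)=a$. If $x_\xi$ attains the minimum, then $f'(\xi)=-\langle\omega,x_\xi-x_0\rangle$ wherever the derivative exists.

The affine function $\tau_\xi=f(\xi)+\xi\langle\omega,\cdot-x_0\rangle$ is a minorant of $\psi$ that touches at $x_\xi$. So (3) with $x'=x_0$ gives

$$f'(\xi)^2+([f(\xi)]^+)^2\le a^2\qquad\text{for almost all }\xi .$$

Suppose that $f(\pi/2)<0$. Let $\xi_1<\pi/2$ be the first positive zero of $f$, and let $\xi_0\ge0$ be the last earlier point where $f=a$. On $(\xi_0,\xi_1)$, the function $\arccos(f/a)$ is locally Lipschitz with derivative at most 1. Yet it rises from $0$ to $\pi/2$, a contradiction.

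Thus $f(\pi/2)\ge0$, and $\psi(\hat x)\ge\tau_{\pi/2}(\hat x)\ge\frac\pi2\rho$. Theorem 1 now gives the lower bound.

For the upper bound, translate $\mathcal D$ into the Euclidean ball of radius $\rho$ about $0$. Write $X=(\rho,x)$ and $X'=(\rho,x')$, and let $\psi(x)=\sqrt2\|X\|_2\le2\rho$. Its tangent at $x$ is $\tau(x')=\sqrt2\langle X,X'\rangle/\|X\|_2$. Hence

$$\psi(x')^2-\tau(x')^2=2\operatorname{dist}(X'-X,\mathbb RX)^2\ge2\|x'-x\|_2^2\,\frac{\rho^2}{\rho^2+\|x\|_2^2}\ge\|x'-x\|_2^2 .$$

So $\psi$ is admissible, and Theorem 1 applies. $\square$

## Appendix B: Analysis of Sine Regret Matching

**Proof of Lemma 1.** Write $\psi(x)=g(\|x\|_2)$ with $g(s)=\sqrt{1-s^2}+s\arcsin s$. Then $g\ge1$, $g'(s)=\arcsin s\ge s$, and $g''\ge1$. So $g(s)-s^2/2$ is convex and nondecreasing, which gives strong convexity. Also $g(s)^2-s^2$ is nondecreasing.

Write $x=(\sin\phi)\,\omega$ with $\phi\in[0,\pi/2]$ and $\omega=x/\|x\|_2$, taking $\omega=0$ if $x=0$. Then $\nabla\psi(x)=\phi\,\omega$. Put $b=\langle\omega,x'\rangle$. By hypothesis, $0\le b\le\|x'\|_2\le1$. The tangent at $x$ takes the value $\tau(x')=\cos\phi+\phi b\ge0$, and

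$$\|x'-x\|_2^2+\tau(x')^2=\|x'\|_2^2-b^2+F(\phi),$$

where $F(\phi)=(b-\sin\phi)^2+(\cos\phi+\phi b)^2$.

For fixed $b$ we have $F'(\phi)=2\phi b\,(b-\sin\phi)$. So $F$ is largest on $[0,\pi/2]$ at $\sin\phi=b$, where it equals $g(b)^2$. Consequently

$$\|x'-x\|_2^2+\tau(x')^2\le\|x'\|_2^2+g(b)^2-b^2\le g(\|x'\|_2)^2.\qquad\square$$

**Proof of Lemma 2.** Increase $\gamma$ from $-\max_ir_i$ until $\|\theta\|_2=\pi\sigma/2$. The sine rises continuously from $0$ to $1$, while $\|\theta\|_2/\|\theta\|_1$ varies continuously in $[n^{-1/2},1]$. So a solution exists.

For any solution, $\arcsin\|x\|_2=\|\theta\|_2/\sigma$, and hence $\sigma\nabla\psi(x)=\theta$. Moreover $\theta-r\ge\gamma\mathbf 1$, with equality on the support of $x$. These are the optimality conditions for minimizing $\sigma\psi-\langle r,\cdot\rangle$ over $\Delta^n$. Strong convexity makes $x$ unique, and hence also $\theta$. $\square$

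**Proof of Theorem 3.** Adding a multiple of $\mathbf 1$ to $\ell^t$ changes neither the regret nor the outputs. We may therefore assume that $\|\ell^t-m^t\|_\circ=\|\ell^t-m^t\|_2$. By Lemma 2, SRM is (2) with the regularizer (4). Its bound follows from Lemma 1 and Theorem 1.

For the lower bound, every $x\in\Delta^n$ satisfies

$$\frac1n\sum_i\|e_i-x\|_2^2=1-\frac2n+\|x\|_2^2\ge1-\frac1n,$$

where the $e_i$ are the vertices. So $\rho\ge\sqrt{1-1/n}$, and Theorem 2 applies.

It remains to prove (5), whose case $s=0$ gives the bound for SRM⁺. By Lemma 2, $z^t$ minimizes $\langle\ell^t-r^{t-1},\cdot\rangle+\sigma_t\psi$, and $r^t=\sigma_t\nabla\psi(z^t)$. When $\sigma_t=0$, let $z^t$ be any minimizer.

Let $a_t$ be the tangent to $\sigma_t\psi$ at $z^t$, and let $a_0=0$. The gradient of $a_t$ is $r^t$. By Lemma 1,

$$0\le a_t\le\sigma_t\psi-\tfrac{\sigma_t}2\|\cdot-z^t\|_2^2\qquad\text{on }\Delta^n.\tag{8}$$

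First-order optimality shows that $z^t$ also minimizes the affine function $\langle\ell^t,\cdot\rangle+a_t-a_{t-1}$. Therefore

$$\begin{aligned}\langle\ell^t,\hat x\rangle+a_t(\hat x)-a_{t-1}(\hat x)&\ge\langle\ell^t,z^t\rangle+\sigma_t\psi(z^t)-a_{t-1}(z^t)\\&\ge\langle\ell^t,x^t\rangle+\sigma_{t-1}\psi(x^t)-a_{t-1}(x^t)\\&\ge\langle\ell^t,x^t\rangle+\tfrac{\sigma_{t-1}}2\|x^t-z^{t-1}\|_2^2 .\end{aligned}$$

The second step is Lemma 3 with $L=m^t-r^{t-1}$ and $e=\ell^t-m^t$. The third is (8). Sum over $s<t\le T$, and use $a_s(\hat x)\ge0$ and $a_T(\hat x)\le\frac\pi2\sigma_T$. $\square$

**Proof of Proposition 1.** Both algorithms play $x\propto[r]^+$ and then add $\langle\ell,x\rangle\mathbf 1-\ell$ to $r$. RM⁺ also thresholds the result. The increment is orthogonal to $[r]^+$, so $\|[r]^+\|_2$ never decreases.

Let $n\ge2$ and $0<\delta<1/2$. Label the actions so that the first output has $x^1_1<1$. Present the following losses.

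1. Present $-\delta e_1$. The next output is $e_1$.
2. Present $e_1$. Now $r_1\le\delta$, and $r_2=\dots=r_n\in[1-\delta,1]$.
3. Present $-\delta e_2$ for $\lceil n/\delta\rceil$ rounds.

During the last phase $r_2$ is a largest coordinate, so $x_2\ge1/n$. In each round, every other coordinate falls by at least $\delta/n$ before thresholding. At the end only $r_2$ is positive, so $r_2=\|[r]^+\|_2\ge(1-\delta)\sqrt{n-1}$.

Thresholding affects $r_2$ only in the first round, so the regret against $e_2$ is at least $r_2-\delta$. Finally $\sum_t\|\ell^t\|_2^2\to1$ as $\delta\to0$. $\square$

## Appendix C: Analysis of Predictive Approachability

**Lemma 4.** For all $q,u,v,w\in\mathbb R^d$,

$$\Phi(q+u-w)\le\Phi(q)+\langle\nabla\Phi(q+v-w),\,u-w\rangle+\kappa^2\|u-v\|^2 .$$

*Proof.* Let $p=q+v-w$. Smoothness gives $\Phi(p+u-v)\le\Phi(p)+\langle\nabla\Phi(p),u-v\rangle+\kappa^2\|u-v\|^2$. Convexity gives $\Phi(p)\le\Phi(q)+\langle\nabla\Phi(p),v-w\rangle$. Add the two. $\square$

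**Proof of Theorem 4.** Let $\mathcal A$ approach $S$. Let $\eta_N$ be the supremum of the distance from $S$ to the average payoff of $\mathcal A$, over all plays of length at least $N$. Then $\eta_N\downarrow0$.

Fix $N$. In (a) and (b), Player 1 runs $\mathcal A$ in a private game in which she chooses the opponent's moves. In each real round she advances it by a *block* of $N$ steps. Let $w^t$ be the average payoff in block $t$, and put

$$q^t=\sum_{s\le t}\big(u(x^s,y^s)-w^s\big).$$

The average of $w^1,\dots,w^T$ is within $\eta_N$ of $S$. We will ensure that

$$\Phi(q^t)\le\Phi(q^{t-1})+\kappa^2\epsilon_t^2 .\tag{9}$$

Summing (9) then gives the theorem up to an additive $\eta_N$. Below we write $q=q^{t-1}$ and $v=v^t$.

*Case (a).* Say that a block with average payoff $w$ *covers* $(x,y)$ if

$$\Phi(q+u(x,y)-w)\le\Phi(q)+\kappa^2\|u(x,y)-v\|^2 .$$

We claim that there is an $x$ such that, for every $y$, some possible next block covers $(x,y)$.

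Otherwise, every $x$ has a reply $y(x)$ such that no next block covers $(x,y(x))$. Consider the block in which each action $x_k$ of $\mathcal A$ is answered by $y(x_k)$. Let $u_k=u(x_k,y(x_k))$, and let $w$ be the mean of the $u_k$. The numbers $\langle\nabla\Phi(q+v-w),u_k-w\rangle$ sum to zero, so one of them is nonpositive. By Lemma 4, this block covers that pair $(x_k,y(x_k))$, a contradiction.

Player 1 plays the $x$ given by the claim. After seeing $y^t$, she runs a covering block. This gives (9).

*Case (b).* For each $x$, let $y(x)$ minimize $\Phi(q+v(x)-u(x,y))$ over $y\in\mathcal Y$, and let $w(x)=u(x,y(x))$. The set $u(x,\mathcal Y)$ is convex, so first-order optimality gives

$$\langle\nabla\Phi(q+v(x)-w(x)),\,u(x,y)-w(x)\rangle\le0\qquad\text{for all }y\in\mathcal Y.$$

By Lemma 4,

$$\Phi(q+u(x,y)-w(x))\le\Phi(q)+\kappa^2\|u(x,y)-v(x)\|^2\qquad\text{for all }y\in\mathcal Y.\tag{10}$$

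Player 1 runs the block in which each action $x_k$ of $\mathcal A$ is answered by $y(x_k)$. She then plays $x^t=\frac1N\sum_kx_k$. Average (10) over the $x_k$ with $y=y^t$. Since $u$ is affine in $x$ and $\Phi$ is convex, (9) follows.

*Removing $\eta_N$.* A strategy is a map from histories of predictions and opponent's moves to $\mathcal X$. By Tychonoff's theorem, the set of strategies is compact in the product topology. For a fixed history, the required inequality depends continuously on finitely many values of this map. So the strategies that satisfy all the inequalities with slack $\eta_N$ form a closed set. These sets are nonempty and decrease with $N$. Any strategy in their intersection proves the claim.

*Case (c).* Against a constant move $y$, the average payoff of $\mathcal A$ lies in $u(\mathcal X,y)$. By compactness, some $x$ has $u(x,y)\in S$. Hence the correspondence

$$(x,y)\ \mapsto\ \{x'\in\mathcal X:u(x',y)\in S\}\times\arg\min_{y'\in\mathcal Y}\Phi\big(q+v(x)-u(x,y')\big)$$

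has nonempty convex values and a closed graph. By Kakutani's theorem it has a fixed point $(x^t,\tilde y^t)$.

Player 1 plays $x^t$. Define $q^t$ as before, now with $w^t=u(x^t,\tilde y^t)\in S$. Then (10) gives (9). The average of the $w^t$ lies in $S$ by convexity. $\square$

**Proof of Proposition 2, part 1.** Let $d\ge3$ and

$$\mathcal X=\{I-P:\ P\in\mathbb R^{d\times d},\ P\succeq0,\ \operatorname{tr}P=1\}.$$

Let $\mathcal Y$ be the Euclidean unit ball, let $u(x,y)=xy$, and take $S=\{0\}$ and $v^t\equiv0$. Write $Z$ for the running sum of payoffs. Playing $I-ZZ^\top/\|Z\|_2^2$ whenever $Z\neq0$ keeps each payoff orthogonal to $Z$. So $S$ is approachable.

Conversely, every $x\in\mathcal X$ has two eigenvalues that are at least $1-\frac1{d-1}$. The span of the corresponding eigenvectors contains a unit vector $y$ with $xy\perp Z$. If Player 2 always plays such a $y$, then

$$\Big\|\sum_tu(x^t,y^t)\Big\|_2^2=\sum_t\|u(x^t,y^t)\|_2^2\ge T\Big(1-\frac1{d-1}\Big)^2 .$$

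This is equality in (a) and (c). In (b) we have $\epsilon_t\le1$, and the claim follows by letting $d\to\infty$. $\square$

**Proof of Proposition 2, part 2.** Let Player 1 choose $x=(k,p,s)\in[0,1]^2\times[-1,1]$. Let Player 2 choose $y=(\lambda,\xi)$ with $|\xi|\le\lambda\le1$. Set

$$u(x,y)=\big(\lambda,\ k(1-\lambda),\ p\lambda,\ s\lambda,\ p\xi\big).$$

Write $(A_t,K_t,P_t,Q_t,B_t)$ for the total payoff after $t$ rounds. Let $\mathcal A$ play as follows in round $t+1$, with $\operatorname{sgn}0=1$.

- It sets $k=1$ if $K_t<A_t$, and $k=0$ otherwise.
- It sets $(p,s)=(1,0)$ if $3A_t<t$, and $(p,s)=(0,\operatorname{sgn}B_t)$ otherwise.

Let $S$ consist of all limits of average payoffs of $\mathcal A$, along sequences of plays whose lengths tend to infinity. The set $S$ is closed, and by compactness $\mathcal A$ approaches it uniformly. We need two facts about $S$.

(i) *A point of $S$ with first coordinate $0$ has second coordinate $0$.* This holds because $K_t\le A_t+1$ at all times.

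(ii) *A point of $S$ that begins with $(\frac12,0)$ has the form $(\frac12,0,\frac14,\pm\frac14,\beta)$ with $\pm\beta\ge0$.*

To prove (ii), consider plays of length $T\to\infty$ with $A_T=T/2+o(T)$ and $K_T=o(T)$. Let $t_0$ be the first time at which $A_{t_0}>K_T$, so that $A_{t_0}=o(T)$. From then on $k=1$, and hence $\sum_{t>t_0}(1-\lambda_t)\le K_T=o(T)$. It follows that $t_0=T/2+o(T)$, and that $A_t=[t-T/2]^++o(T)$ uniformly in $t\le T$.

Fix $\delta>0$ and let $T$ be large. For $\delta T\le t\le(\frac34-\delta)T$, the strategy plays $(p,s)=(1,0)$. For $t\ge(\frac34+\delta)T$, it plays $p=0$, so $B_t=B_T$ and $s=\operatorname{sgn}B_T$. Since $\delta$ is arbitrary, $P_T=T/4+o(T)$ and $Q_T=(\operatorname{sgn}B_T)\,T/4+o(T)$. This proves (ii).

Now give Player 1 the continuous predictions

$$v^1(x)=u(x,(0,0)),\qquad v^2(x)=u(x,(1,-s))\quad\text{for }x=(k,p,s).$$

Player 2 plays $(0,0)$ in the first round. In the second she plays $(1,-s)$, where $s$ is the value that Player 1's deterministic strategy selects. Both errors in (c) are zero. A bound with any constant would therefore require $\bar u_1\in S$ and $\bar u_2\in S$.

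By (i), Player 1 must choose $k=0$ in the first round. If her second action is $(k,p,s)$, then

$$\bar u_2=\big(\tfrac12,\ 0,\ \tfrac p2,\ \tfrac s2,\ -\tfrac{ps}2\big).$$

By (ii), membership in $S$ requires $p=\frac12$, $s=\pm\frac12$, and $-ps^2\ge0$. This is impossible. $\square$
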